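\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pg}{\mathfrak{p}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\re}{\operatorname{Re}}

\title[The error term in the Mertens theorem]{The Order of the Error Term in the Generalised Mertens and Brauer--Siegel Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

This article determines how large the error term in the Mertens theorem for a number field can be, as a function of the genus $g$ of the field and of the length $x$ of the Euler product. Under the Generalised Riemann Hypothesis (GRH), and on logarithmic average over any range $g^a\leq x\leq g^b$ with $0<a<b<2$, its maximal order is exactly
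$$\frac{g}{\sqrt{x}\,\log x\,\log g}.$$
We prove the upper bound for all number fields, and we construct a tower of bounded root discriminant which attains it. For larger $x$ we find the maximal mean order up to a factor $\sqrt{\log g}$. We also show that the Mertens asymptotic formula holds uniformly for $x\geq g^2$, and that the exponent $2$ is optimal.

Lebacque \cite{Leb} made the Mertens theorem uniform in the field, and deduced an explicit form of the generalised Brauer--Siegel theorem of Tsfasman and Vl\u adu\c t \cite{TV}. Recent work on the zeroes of Dedekind zeta functions bears on the hypotheses of these theorems, but it does not tell us whether their error terms have the right size. In the above range, Lebacque's bound exceeds the true mean order by a factor of at least $\log^2g$. For the explicit Brauer--Siegel theorem our answer is partial: the best uniform exponent of $1/x$ lies between $1/2$ and $3/4$.

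We begin with the known results, and then state ours. Next we prove the upper bounds and the lower bounds, and we end with the Brauer--Siegel theorem. Only number fields are considered.

\section{Around the Mertens theorem}

\subsection{The case of a single field}

Let $K\neq\Q$ be a number field of degree $n$, discriminant $d_K$, genus $g=\log\sqrt{|d_K|}$ and root discriminant $\rd K=|d_K|^{1/n}$. Minkowski's bound gives $n\ll g$, and we use this without further mention. Let $\Phi_q$ be the number of prime ideals of norm $q$, and $\varkappa_K$ the residue of $\zeta_K$ at $1$. For $x\geq2$ put
$$E_K(x)=\sum_{q\leq x}\Phi_q\log\frac{q}{q-1}-\log\log x-\gamma-\log\varkappa_K .$$
Rosen \cite{Ros} proved that $E_K(x)\to0$ as $x\to\infty$, for each fixed $K$. The uniform statement is the following.

\begin{theo}[Lebacque \cite{Leb}]\label{Leb}
Under \emph{GRH}, we have $E_K(x)\ll (g+n\log x)/\sqrt{x}$ for all $K$ and all $x\geq2$.
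\end{theo}

Garcia and Lee \cite{GL} gave a version with numerical constants. For a smoothed sum, an error $O(g/(\sqrt x\log x))$ is known under GRH, see \cite[Lemmas 1 and 2]{GGLM}. Without GRH, the proof in \cite{Leb} needs $\log x\gg ng^2$. For normal fields, Cho, Lemke Oliver and Zaman \cite{CLZ} reach $\log x\gg g+n\log n$. Both results contain a term coming from a possible exceptional zero.

For $1/2\leq\theta\leq7/8$, say that $K$ satisfies $H(\theta)$ if $\zeta_K(s)\neq0$ for $\re s>\theta$. Following OpenAI \cite{OAI} and Cureton and Thorner, Liu \cite[Theorem 17.1]{Liu} obtains $H(7/8)$ for every number field. A proof of $H(1/2)$, that is, of GRH, is announced in \cite{ERH}. These are recent preprints which we have not checked, so each of our statements displays the hypothesis it uses. A Chebotarev theorem under $H(\theta)$ is given in \cite{FSW}.

\subsection{The case of a family}

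A family $(K_i)$ with $g_i\to\infty$ is asymptotically exact if the limits $\phi_q=\lim\Phi_q(K_i)/g_i$ exist, together with their analogues for the real and complex places. Every tower is such a family. The generalised Brauer--Siegel (BS) theorem asserts that
\begin{equation}\label{BS}
\kappa:=\lim_i\frac{\log\varkappa_{K_i}}{g_i}=\sum_q\phi_q\log\frac q{q-1}.
\end{equation}
It holds under GRH, and unconditionally for families of normal fields \cite{TV,Leb}. Write
$$R(x)=\kappa-\sum_{q\leq x}\phi_q\log\frac q{q-1}.$$
Theorem \ref{Leb} gives $R(x)\ll\log x/\sqrt x$, uniformly in the family. The GRH basic inequality of \cite{TV}, which extends that of Ihara \cite{Iha}, improves this to $R(x)\ll1/(\sqrt x\log x)$. Estimates depending on the family are considered in \cite{LZ}. Here we are concerned with uniform ones.

\section{The order of the error term and its relation to the generalised BS theorem}

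Implied constants are absolute unless we say otherwise. We start with a pointwise bound, which is the easiest of our results.

\begin{theo}\label{point}
Let $K$ satisfy $H(\theta)$, let $x\geq2$, and put $L=1+\max\bigl(0,\log(x^{1-\theta}/g)\bigr)$. Then
$$E_K(x)\ll\frac{gL+nL^2}{x^{1-\theta}\log x}.$$
In particular, $E_K(x)\ll g/(\sqrt x\log x)$ for $x\leq g^2$ under \emph{GRH}.
\end{theo}

To go further we introduce the logarithmic mean of the normalised error,
$$M_K(X,Y)=\frac1{\log(Y/X)}\int_X^Y\sqrt x\,\log x\,|E_K(x)|\,\frac{dx}x\qquad(2\leq X<Y).$$
The next two theorems are our main results.

\begin{theo}[Upper bounds]\label{mean}
Let $K$ satisfy \emph{GRH}, with $g\geq3$.
\begin{enumerate}
\item If $0<a<b<2$ and $g^a\geq2$, then
$$M_K(g^a,g^b)\ll\frac1{(b-a)(2-b)}\cdot\frac g{\log g}.$$
\item If $X\geq2$ and $Y\geq\max(X^2,g)$, then $M_K(X,Y)\ll g/\sqrt{\log g}$.
\end{enumerate}
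\end{theo}

\begin{theo}[Lower bounds]\label{lower}
There exist a tower $(K_i)$ of bounded root discriminant and constants $c>0$, $A>1$, such that the following holds for $K=K_i$ and $i$ large.
\begin{enumerate}
\item Assume $H(7/8)$ for all number fields. For $(\log g)^{19}\leq x\leq c\,(g/\log g)^2$ we have
\begin{equation}\label{jump}
E_K(4x)-E_K(x)\geq\frac{c\,g}{\sqrt x\,\log x\,\log g}.
\end{equation}
If $0<a<b<2$ and $i$ is large in terms of $a,b$, then $M_K(g^a,g^b)\gg g/\log g$.
\item Assume \emph{GRH}. Then $M_K(X,X^A)\geq c\,g/\log g$ for every $X\geq g$.
\end{enumerate}
If the root discriminant is allowed to grow, there is a tower satisfying \eqref{jump} for $x_0\leq x\leq c\,(g/\log g)^2$, with $x_0$ absolute and with no hypothesis.
\end{theo}

Thus, under GRH,
$$0<\limsup_{g_K\to\infty}\ \frac{\log g}{g}\,M_K(g^a,g^b)<\infty\qquad(0<a<b<2).$$
Moreover, the exponent of $g$ in Theorem \ref{Leb} cannot be lowered by taking $x$ to be a large power of $g$. Indeed, given $a\geq1$, $\delta>0$ and $0<\epsilon<\delta/(aA)$, Theorem \ref{lower}(2) rules out the estimate $E_K(x)\ll g^{1-\delta}x^{-1/2+\epsilon}$ for $x\geq g^a$.

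\begin{coro}\label{range}
Among the fields satisfying $H(\theta)$, the formula
$$\prod_{\mathcal N\pg\leq x}\Bigl(1-\frac1{\mathcal N\pg}\Bigr)^{-1}\sim e^\gamma\varkappa_K\log x$$
holds uniformly as $x^{1-\theta}\log x/g\to\infty$. So, as $x\to\infty$, it holds for $x\geq g^8$ under $H(7/8)$, and for $x\geq g^2$ under \emph{GRH}. Unconditionally, it does not hold uniformly in the range $x\geq g^2/\log^4g$.
\end{coro}

We now pass to the limit in a family. The first part below is a direct consequence of Theorem \ref{point}. It is known for $\theta=1/2$, and the fact that a zero-free half-plane yields the Brauer--Siegel theorem is noted in \cite{Ban}. The new point is the second part.

\begin{theo}[Explicit BS theorem]\label{EBS}\leavevmode
\begin{enumerate}
\item For every asymptotically exact family of fields satisfying $H(\theta)$, the equality \eqref{BS} holds, and $0\leq R(x)\ll x^{\theta-1}/\log x$ for $x\geq2$.
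\item Unconditionally, for every large $x$ there is a tower of normal fields of bounded root discriminant for which $R(x)\gg x^{-3/4}(\log x)^{-3/2}$.
\end{enumerate}
\end{theo}

The lower bounds in Theorem \ref{lower} have two sources: Frobenius elements of order two, and zeroes at $s=1/2$. Both are familiar from the study of Chebyshev's bias, see Fiorilli \cite{Fio}, Fiorilli and Jouve \cite{FJ} and Bailleul \cite{Bai}. Zeroes forced by a root number go back to Armitage \cite{Arm}, and limitations on the error term in Chebotarev's theorem were found by Bella\"iche \cite{Bel}.

Theorem \ref{mean}(1) rests on a finite form of the basic inequality. Theorem \ref{mean}(2) rests on a uniform version of Cram\'er's mean square estimate, for which see \cite{HL} in the case of a fixed field. For Theorem \ref{EBS}(2) we cut a tower by powers of Frobenius elements, following Hajir, Maire and Ramakrishna \cite{HMR}. Related constructions appear in \cite{NX} for function fields and in \cite{Saw} for the unit distance problem.

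\section{Proof of the upper bounds}

Write $-\zeta_K'/\zeta_K(s)=\sum_k\Lambda_K(k)k^{-s}$, $\psi_K(x)=\sum_{k\leq x}\Lambda_K(k)$ and $\Delta(x)=\psi_K(x)-x$. The letter $\rho$ runs through the non-trivial zeroes of $\zeta_K$, with multiplicity, and $\nu=\operatorname{Im}\rho$. We need two standard estimates \cite[Proposition 5.7]{IK}. For $t$ real and $s=\sigma+it$ with $1/16\leq\sigma\leq2$,
\begin{gather}
\#\{\rho:\ |\nu-t|\leq1\}\ll g+n\log(2+|t|),\label{count}\\
\frac{\zeta_K'}{\zeta_K}(s)+\frac1{s-1}-\sum_{|\nu-t|\leq1}\frac1{s-\rho}\ll g+n\log(2+|t|).\label{partial}
\end{gather}

\subsection{The pointwise bound}

Under GRH, the next proposition amounts to a choice of the free parameter in a theorem of Greni\'e and Molteni \cite[Theorem 1.1]{GM}.

\begin{prop}\label{PIT}
Under $H(\theta)$ we have $\Delta(x)\ll x^\theta(gL+nL^2)$ for $x\geq2$.
\end{prop}

\begin{proof}
For $0<h\leq1$ and $y\geq1/2$ put
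$$\Psi(y)=\frac1h\int_0^h\psi_K(ye^u)\,du=\frac1{2\pi i}\int_{(2)}-\frac{\zeta_K'}{\zeta_K}(s)\,y^s\,\frac{e^{hs}-1}{hs^2}\,ds .$$
The last factor is $O(\min(|s|^{-1},h^{-1}|s|^{-2}))$ for $1/16\leq\re s\leq2$. By the functional equation, $1/8\leq\re\rho\leq\theta$ for all $\rho$. We move the contour to $\re s=1/16$, where \eqref{count} and \eqref{partial} give $\zeta'_K/\zeta_K\ll g+n\log(2+|t|)$. The pole contributes $y+O(hy)$. The zeroes and the new integral contribute
$$\ll y^\theta\sum_{k\geq1}(g+n\log2k)\min\Bigl(\frac1k,\frac1{hk^2}\Bigr)\ll y^\theta\Bigl(g\log\frac eh+n\log^2\frac eh\Bigr).$$
Since $\psi_K$ is non-decreasing, $\Psi(xe^{-h})\leq\psi_K(x)\leq\Psi(x)$. Take $h=\min(1,gx^{\theta-1})$. Then $hx\leq gx^\theta$ and $\log(e/h)=L$.
\end{proof}

Let us split $E_K=E^*+P$, where
\begin{align*}
E^*(x)&=\sum_{2\leq k\leq x}\frac{\Lambda_K(k)}{k\log k}-\log\log x-\gamma-\log\varkappa_K,\\
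P(x)&=\sum_{q\leq x}\Phi_q\sum_{j:\ q^j>x}\frac1{jq^j}.
\end{align*}
Only exponents $j\geq2$ occur in $P$, and at most $n$ prime ideals lie above a prime $p$. Hence
\begin{equation}\label{P}
0\leq P(x)\leq\sum_{p>\sqrt x}\frac{\Phi_p}{p^2}+n\sum_{\substack{p^k>x\\ k\geq3}}\frac1{p^k}
=\sum_{p>\sqrt x}\frac{\Phi_p}{p^2}+O(nx^{-2/3})\ll\frac n{\sqrt x\log x}.
\end{equation}
By Rosen's theorem, $E^*(x)\to0$ as $x\to\infty$. As $dE^*(t)=d\Delta(t)/(t\log t)$, an integration by parts gives
\begin{equation}\label{Estar}
E^*(x)=\frac{\Delta(x)}{x\log x}-\int_x^\infty\Delta(t)\,\frac{1+\log t}{t^2\log^2t}\,dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{point}]
For $t\geq x$ we have $L(t)\leq L(x)(1+\log(t/x))$. Also $\int_x^\infty t^{\theta-2}(1+\log(t/x))^2dt\ll x^{\theta-1}$. Insert Proposition \ref{PIT} in \eqref{Estar}, and add \eqref{P}.
\end{proof}

\subsection{Consequences of the explicit formula}

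For the rest of this section we assume GRH and $g\geq3$. As $L^2\ll1+\sqrt x/g$, Proposition \ref{PIT} gives $\psi_K(x)\ll x+g\sqrt x$. Summing over dyadic intervals in \eqref{P}, we get
\begin{equation}\label{P2}
P(x)\ll\frac1{\sqrt x\log x}+gx^{-2/3}.
\end{equation}

Let $f$ be even, continuous, piecewise smooth and of compact support. Weil's explicit formula (see \cite{Poi} or \cite[\S3]{LZ}) gives
\begin{multline}\label{Weil}
\sum_\rho\int_{\mathbb R}f(u)\cos(\nu u)\,du+2\sum_k\frac{\Lambda_K(k)}{\sqrt k}f(\log k)\\
=4\int_0^\infty f(u)\cosh\frac u2\,du+O\Bigl(g|f(0)|+n\int_0^\infty\frac{|f(0)-f(u)|}{\sinh(u/2)}\,du\Bigr).
\end{multline}

\begin{lemme}\label{Fejer}
For $0<b<2$ and $t\in\mathbb R$ we have
\begin{gather}
\sum_{q\leq g^b}\Phi_q\frac{\log q}{\sqrt q}\ll\frac g{2-b},\label{basic}\\
\sum_\rho\min\Bigl(1,\frac1{(\nu-t)^2\log^2g}\Bigr)\ll\frac{g\log(2+|t|)}{\log g}.\label{short}
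\end{gather}
\end{lemme}

\begin{proof}
Let $\log g\leq T\leq2\log g$ and $f(u)=(1-|u|/T)_+\cos tu$, where $v_+=\max(v,0)$. Then $|1-f(u)|\leq\min(2,(1+|t|)|u|)$ and $e^{T/2}\leq g$. So the right side of \eqref{Weil} is $O(g\log(2+|t|))$. The zeroes are symmetric about the real axis, so the sum over $\rho$ equals
$$Z(t,T)=\sum_\rho\frac{2(1-\cos T(\nu-t))}{T(\nu-t)^2}\geq0 .$$

For $t=0$ both sums in \eqref{Weil} have non-negative terms, and thus both are $O(g)$. With $T=2\log g$ this proves \eqref{basic}.

For general $t$, the sum over $k$ is at most its value at $t=0$ in absolute value. Therefore $Z(t,T)\ll g\log(2+|t|)$. Averaging over $T$ gives \eqref{short}, because $\int_1^2(1-\cos yv)\,dv\gg\min(1,y^2)$.
\end{proof}

\subsection{The mean values}

\begin{proof}[Proof of Theorem \ref{mean}(1)]
Put $Y=g^b$. For $2\leq x\leq Y$, the definition of $E_K$ gives
$$|E_K(x)|\leq|E_K(Y)|+\sum_{x<q\leq Y}\frac{2\Phi_q}q+\frac{\log(Y/x)}{\log x}.$$
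Multiply by $\log x/\sqrt x$ and integrate:
$$\int_2^Y|E_K(x)|\frac{\log x}{\sqrt x}\,dx\ll|E_K(Y)|\sqrt Y\log Y+\sum_{q\leq Y}\Phi_q\frac{\log q}{\sqrt q}+\sqrt Y .$$
By Theorem \ref{point} and \eqref{basic}, this is $O(g/(2-b))$. It remains to divide by $(b-a)\log g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}(2)]
Put $U=\log Y\geq\log g$, $\delta=1/(4U)$ and $D(u)=|\Delta(e^u)|e^{-u/2}$. By Proposition \ref{PIT}, the identity
$$\int_0^\infty\Delta(e^u)e^{-su}du=-\frac1s\frac{\zeta_K'}{\zeta_K}(s)-\frac1{s-1}$$
holds for $\re s>1/2$. Take $s=1/2+\delta+it$, and let $j$ be an integer with $|t-j|\leq1/2$. By \eqref{count} and \eqref{partial},
$$\frac{\zeta_K'}{\zeta_K}(s)=\sum_{|\nu-j|\leq2}\frac1{\delta+i(t-\nu)}+O(g\log(2+|j|)).$$
The integral over all $t\in\mathbb R$ of the squared modulus of this finite sum is
$$\sum_{|\nu-j|,\,|\nu'-j|\leq2}\frac{4\pi\delta}{4\delta^2+(\nu-\nu')^2}\ll\frac{Ug^2\log^2(2+|j|)}{\log g}.$$
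Here we bounded each term by $O\bigl(U\min(1,(\nu-\nu')^{-2}\log^{-2}g)\bigr)$, and used \eqref{short} and \eqref{count}. We sum over $j$ with the weight $|s|^{-2}\ll(1+j^2)^{-1}$. Plancherel's formula then gives
$$\int_0^\infty D(u)^2e^{-u/(2U)}du\ll\frac{Ug^2}{\log g},$$
and so, by the Cauchy--Schwarz inequality,
\begin{equation}\label{L1}
\int_0^\infty D(u)e^{-u/(2U)}du\ll\frac{Ug}{\sqrt{\log g}} .
\end{equation}

For $x=e^u\geq2$, the estimates \eqref{Estar} and \eqref{P2} show that
$$\sqrt x\log x\,|E_K(x)|\ll D(u)+\int_u^\infty D(v)e^{(u-v)/2}dv+1+gue^{-u/6}.$$
Integrate over $\log2\leq u\leq U$. The second term contributes at most
$$2\int_0^\infty D(v)\min(1,e^{(U-v)/2})\,dv,$$
and the minimum is $O(e^{-v/(2U)})$ since $U\geq1$. By \eqref{L1}, the total is $O(Ug/\sqrt{\log g})$. As $\log(Y/X)\geq U/2$, the result follows.
\end{proof}

\section{Proof of the lower bounds}

\subsection{Construction of the tower}

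Let $\ell\in\{2,3\}$, and let $\mathcal T$ be a set of $d$ primes congruent to $1$ modulo $\ell$. Let $G_{\mathcal T}$ be the Galois group of the maximal pro-$\ell$ extension of $\Q$ unramified outside $\mathcal T\cup\{\infty\}$. This extension is tame, so its finite subextensions have root discriminant at most $\prod_{p\in\mathcal T}p$.

By the theorems of Shafarevich and Koch, $G_{\mathcal T}$ has generator rank $d$ and relation rank at most $d+1$. By the Golod--Shafarevich theorem, a finite $\ell$-group of generator rank $d'\geq1$ has relation rank greater than $d'^2/4$. See \cite[Chapters 7 and 11]{Koc} for both facts. They give the following.

\begin{lemme}\label{GS}
Let $\Gamma$ be the quotient of $G_{\mathcal T}$ by the closed normal subgroup generated by $t$ elements. If the generator rank $d'$ of $\Gamma$ satisfies $d'^2\geq4(d+1+t)$, then $\Gamma$ is infinite.
\end{lemme}

Fr\"ohlich \cite{Fro} showed that there is a normal field $N$, with Galois group the quaternion group of order $8$, whose irreducible representation $\tau$ of dimension $2$ has root number $W(\tau)=-1$. Fix such a field. Note that $\tau$ is self-dual and that $\det\tau=1$. Let $\Sigma$ consist of $\infty$ and of the primes ramified in $N$. Fix a set $S$ of $3|\Sigma|$ primes, and let $\Pi$ be their product.

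Apply Lemma \ref{GS} with $\ell=3$, with $\mathcal T$ large and disjoint from $S$, and with one Frobenius element for each prime of $S$. This is possible since $d'\geq d-|S|$. We obtain an infinite tower $(F_i)$ of normal fields of bounded root discriminant, in which the primes of $S$ split completely. Their degrees $m_i$ are powers of $3$, so they are totally real.

Let $V_i$ be the group of $S$-units of $F_i$ that are squares at every place above $\Sigma$, taken modulo squares of $S$-units. It embeds in $F_i^\times/F_i^{\times2}$. Our tower is
$$K_i=NF_i\bigl(\sqrt{-1},\sqrt{V_i}\bigr).$$
From now on we drop the index $i$.

\begin{lemme}\label{size}
The root discriminant of $K$ is bounded. For large $i$ we have $m\ll\log g$ and $|V|\asymp n/m\gg g/\log g$.
\end{lemme}

\begin{proof}
Every quadratic subextension of $F(\sqrt{-1},\sqrt V)/F$ is generated by the square root of an $S$-unit, so its discriminant divides $4\Pi$. The conductor--discriminant formula gives $\rd F(\sqrt{-1},\sqrt V)\leq4\Pi\rd F$. Hence $\rd K\leq4\Pi\rd F\,\rd N$, and $g\asymp n$.

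By the unit theorem, the $S$-units modulo squares form an $\mathbb F_2$-space of dimension $(|S|+1)m$. For each place $p$ of $\Q$, the space $\prod_{v\mid p}F_v^\times/F_v^{\times2}$ has dimension at most $3m$. So $|V|\geq2^m$. Finally $|V|\leq n/m\leq16|V|$, and in particular $2^m\leq n$.
\end{proof}

\subsection{Short products}

\begin{proof}[Proof of Theorem \ref{lower}(1)]
Put $B=NF$ and $B'=B(\sqrt{-1})$. The quadratic subfields of $B$ are those of $N$. They are real, because complex conjugation lies in the commutator subgroup of the quaternion group. Thus $[B:\Q]=8m$ and $[B':B]=2$, and both fields have genus $O(m)$.

In $\psi_B-\frac12\psi_{B'}$, the primes of $B$ that split in $B'$ cancel. The ramified primes, and the ideals whose norm is a proper prime power, contribute $O(m\sqrt t)$ up to $t$. So Proposition \ref{PIT} gives
$$\sum_{\substack{y<\mathcal N\pg\leq2y,\ \pg\nmid2\Pi\\ \pg\text{ inert in }B'/B}}\log\mathcal N\pg=\frac y2+O(my^{7/8}\log^2y).$$
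Take $y=\sqrt x$. For $x\geq(\log g)^{19}$ and $i$ large, Lemma \ref{size} gives $y\geq m^9$. The sum then has $\gg y/\log y$ terms.

The extension $K/B$ is abelian of exponent $2$, has degree $n/(8m)$, and contains $B'$. Each of the above primes is unramified in $K$, with residue degree exactly $2$. It therefore lies below $n/(16m)$ primes of $K$, whose norms belong to $(x,4x]$. By Lemma \ref{size}, there is a constant $c_1>0$ with
\begin{equation}\label{calc}
E_K(4x)-E_K(x)\geq\frac1{4x}\sum_{x<q\leq4x}\Phi_q-\frac{\log4}{\log x}\geq\frac{c_1g}{\sqrt x\log x\log g}-\frac{2}{\log x}.
\end{equation}
This proves \eqref{jump} for $\sqrt x\leq c_1g/(4\log g)$.

The left side of \eqref{jump} is at most $|E_K(x)|+|E_K(4x)|$. Multiplying by $\log x/\sqrt x$ and integrating over $[g^a,g^b/4]$ gives the lower bound for $M_K(g^a,g^b)$.
\end{proof}

For the last assertion of Theorem \ref{lower}, take instead the ring class field of $\Q(\sqrt{-3})$ of conductor $3^i$. Its degree over $\Q(\sqrt{-3})$ is $h=3^{i-1}$. The conductor--discriminant formula gives $g\ll ih$, so $h\gg g/\log g$. A prime $p\equiv2\pmod3$ is inert in $\Q(\sqrt{-3})$, and the ideal $(p)$ splits completely in the ring class field. Hence $\Phi_{p^2}=h$. The prime number theorem modulo $3$ now gives \eqref{calc} for all $x\geq x_0$.

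\begin{proof}[Proof of Corollary \ref{range}]
Put $z=x^{1-\theta}/g$. Theorem \ref{point} gives $E_K(x)\ll(z\log x)^{-1}$ if $z\leq1$, and $E_K(x)\ll(z\log x)^{-1/2}$ if $z>1$. This proves the asymptotic formula. For the ring class fields and $x=g^2/\log^4g$, the inequality \eqref{jump} reads $E_K(4x)-E_K(x)\gg1$.
\end{proof}

\subsection{Long products}

We return to the tower of bounded root discriminant.

\begin{lemme}\label{central}
The order $\mu$ of $\zeta_K$ at $s=1/2$ satisfies $\mu\geq|V|/2\gg g/\log g$.
\end{lemme}

\begin{proof}
The restriction $\tau_F$ of $\tau$ to $F$ is irreducible, since $m$ is odd. We have $W(\tau_F)=\prod_\varphi W(\tau\otimes\varphi)^{\dim\varphi}$, where $\varphi$ runs through the irreducible representations of $\operatorname{Gal}(F/\Q)$. This group has odd order, so only the trivial $\varphi$ is self-dual. Dual representations have inverse root numbers. Hence $W(\tau_F)=-1$.

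Let $\chi$ be the character of order at most $2$ attached to an element of $V$. We compare local root numbers \cite{Tat}. At a place $v$ above $\Sigma$, the character $\chi_v$ is trivial. At any other place, $\tau_v=\alpha\oplus\alpha^{-1}$ with $\alpha$ unramified, so that $W(\tau_v)=1$ and $W(\tau_v\otimes\chi_v)=W(\chi_v)^2=\chi_v(-1)$. In both cases
$$W(\tau_v\otimes\chi_v)=\chi_v(-1)W(\tau_v).$$
As $\prod_v\chi_v(-1)=1$, the self-dual representation $\tau_F\otimes\chi$ has root number $-1$.

The group $\operatorname{Gal}(K/F)$ is a $2$-group. Its irreducible representations are thus monomial, and their $L$-functions are holomorphic at $1/2$. It follows that $L(1/2,\tau_F\otimes\chi)=0$. An isomorphism $\tau_F\otimes\chi\simeq\tau_F\otimes\chi'$ forces $\chi\chi'$ to be one of the four constituents of $\tau_F\otimes\tau_F$. So we have at least $|V|/4$ distinct representations, and each occurs twice in the factorisation of $\zeta_K$.
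\end{proof}

The other zeroes near $1/2$ could cancel the effect of the central one. We use a test function that vanishes near the origin and has a positive dominant part in its Fourier transform.

\begin{proof}[Proof of Theorem \ref{lower}(2)]
It suffices to treat $X\geq g^7$, since we may afterwards replace $X$ by $X^7$ and $A$ by $7A$. Put $U=\log X$. For $A\geq3$ and $v\geq0$, let
$$w(v)=(A-v)_+-(A-1)(2-v)_++(A-2)(1-v)_+ .$$
This function vanishes outside $[1,A]$. Let $f(u)=w(|u|/U)$, and let $Z$ be the sum over the zeroes in \eqref{Weil}. Writing
$$k_b(t)=\int_0^\infty(b-v)_+\cos(tv)\,dv=\frac{1-\cos bt}{t^2}\geq0,$$
we have
$$Z=2U\sum_\rho\bigl(k_A-(A-1)k_2+(A-2)k_1\bigr)(\nu U).$$
Now $k_A(0)=A^2/2$ and $k_2(t)\leq2\min(1,t^{-2})$. By \eqref{short},
$$Z\geq U\bigl(\mu A^2-O(Ag/\log g)\bigr).$$
In view of Lemma \ref{central}, we can fix $A$ so that $Z\geq Ug/\log g$.

On the other hand $f$ vanishes on $[-U,U]$, and $ne^{-U/2}\ll1$. So \eqref{Weil} gives
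\begin{align*}
Z&=-2\int_X^{X^A}\frac{f(\log t)}{\sqrt t}\,d\Delta(t)+O(1)\\
&=-2\int_X^{X^A}\sqrt t\,\log t\,f(\log t)\,dE^*(t)+O(1).
\end{align*}
Integrate by parts. There are no boundary terms, and $f$ and $f'$ are bounded. By \eqref{P2}, we have $P(t)\ll1/(\sqrt t\log t)$ for $t\geq g^7$. Therefore
$$Z\ll\int_X^{X^A}|E^*(t)|\frac{\log t}{\sqrt t}\,dt+1\ll U\bigl(M_K(X,X^A)+1\bigr).$$
Comparing the two estimates for $Z$ finishes the proof.
\end{proof}

\section{Proof of the explicit BS theorem}

\subsection{The upper bound}

Fix $x$, divide the estimate of Theorem \ref{point} by $g_i$, and let $i\to\infty$. Eventually $L=1$, so
$$\limsup_i\Bigl|\frac{\log\varkappa_{K_i}}{g_i}-\sum_{q\leq x}\phi_q\log\frac q{q-1}\Bigr|\ll\frac{x^{\theta-1}}{\log x}.$$
Hence the sequence $\log\varkappa_{K_i}/g_i$ is bounded, and so are the partial sums of the series. Letting $x\to\infty$ proves \eqref{BS}, and the same inequality then bounds $R(x)$. \hfill$\Box$

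\subsection{The lower bound}

Let $y=\sqrt x$ be large, and let $\mathcal S$ be the set of primes $p\equiv2\pmod3$ in $(y,2y]$. Its cardinality is $t\asymp y/\log y$. Put $d=\lceil2\sqrt t\,\rceil+5$, so that $d^2\geq4(d+1+t)$. Let $\mathcal T$ consist of the first $d$ odd primes. It is disjoint from $\mathcal S$, and
$$\lambda:=\sum_{p\in\mathcal T}\log p\ll d\log d\ll\sqrt{y\log y}.$$

Take $\ell=2$, and let $\Gamma$ be the quotient of $G_{\mathcal T}$ by the squares of Frobenius elements at the primes of $\mathcal S$. These squares lie in the Frattini subgroup. So $\Gamma$ has generator rank $d$, and the corresponding field still contains $\sqrt{-3}$. By Lemma \ref{GS}, $\Gamma$ is infinite.

Choose a tower of normal number fields containing $\sqrt{-3}$ which exhausts this field. In each of them, the Frobenius of $p\in\mathcal S$ has order exactly $2$. Thus $\Phi_{p^2}=n/2$, while $g\leq n\lambda/2$. It follows that $\phi_{p^2}\geq1/\lambda$. The fields are normal, so \eqref{BS} holds unconditionally, and
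$$R(x)\geq\sum_{p\in\mathcal S}\frac{\phi_{p^2}}{p^2}\geq\frac t{4x\lambda}\gg x^{-3/4}(\log x)^{-3/2}.$$
This completes the proof of Theorem \ref{EBS}. \hfill$\Box$

\medskip
Three gaps remain under GRH. For an individual $x$ in the range of \eqref{jump}, our upper and lower bounds differ by a factor $\log g$. For means taken beyond $g^2$, they differ by a factor $\sqrt{\log g}$. Finally, we have not determined the best uniform exponent for $R(x)$, which Theorem \ref{EBS} places in $[1/2,3/4]$.

\end{document}
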